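# Entanglement entropy locates the critical interval of the six-state clock model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical entanglement entropy $S(L,T)$ of the six-state clock model on an $L\times L$ square is studied analytically. Let $T_1$ and $T_2$ be the temperatures at which the disorder and spin correlation lengths become infinite. We prove that $0<T_1\le T_2<\infty$, and that $S(L,T)$ diverges with $L$ exactly when $T_1\le T\le T_2$, for both free and fixed boundaries. At other temperatures it converges, and the free-boundary limit exceeds the fixed-boundary limit by $\ln 6$ below $T_1$ and by zero above $T_2$. Both temperatures can therefore be recovered from $S$ alone, without assuming a Berezinskii-Kosterlitz-Thouless (BKT) transition or any scaling form. Wherever the correlations obey power laws, the divergence is at least logarithmic.

## 1. Introduction

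Continuous symmetry prevents the planar XY model from magnetizing at positive temperature [1], but the model still has a BKT transition into a critical phase [2]. Restricting the spins to $q$ directions restores ferromagnetic order at low temperature. Renormalization-group arguments predict that a critical interval survives between the ordered and disordered phases when $q\ge5$ [3]. For large $q$ this is a theorem [4].

We consider the case $q=6$,
$$H=-\sum_{\langle xy\rangle}\cos(\theta_x-\theta_y),\qquad \theta_x\in\{0,\pi/3,\dots,5\pi/3\},$$
on the square $\{-N,\dots,N\}^2$ of side $L=2N+1$. The boundary spins are either free or fixed to $0$. The magnetization at the center with fixed boundary is denoted by $M(L,T)$.

The corner transfer matrix $C$ is the partition function of one quadrant, indexed by the spins on its two half-axes [5]. Bonds along the half-axes carry half the coupling. The entanglement entropy is
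$$S(L,T)=-\mathrm{Tr}\,\rho\ln\rho,\qquad \rho=C^4/\mathrm{Tr}\,C^4 .$$
Krčmár, Gendiar and Nishino estimated the two transition temperatures from the peaks of this quantity, assuming the BKT form of the finite-size shift [6]. Later tensor-network studies refined the estimates under similar assumptions [7,8].

The method relies on the entropy diverging precisely where the system is critical. Conformal field theory predicts this [9]. The general theorems for quantum chains go in one direction only, from a gap or exponential clustering to bounded entropy [10]. In this article both directions are proved for the six-state model. The main step is a lower bound on $S$ in terms of two-point functions at many scales.

## 2. Analytical Results

Put $\beta=1/T$. The Kramers-Wannier dual model has six-state spins on the faces of the lattice. Its bond weight is the Fourier transform of $e^{\beta\cos\theta}$, which is proportional to
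$$p_\beta(\theta)=\frac16\sum_{k=0}^5e^{-\beta(1-\cos(\pi k/3))}e^{ik\theta}.$$

For either model, let $G(x)$ be the limit of $\langle\cos(\theta_0-\theta_x)\rangle$ over growing free boxes, and put $\gamma(r)=G(r,0)$. Let $m(\ell)$ be the central magnetization of a box of radius $\ell$ whose boundary is pinned to $0$. Distances are taken in the maximum norm. A star marks a dual quantity when the distinction is needed.

We call a model *massive* if $\gamma$ decays exponentially, and define
$$T_1=\sup\{T:\text{the dual model is massive}\},\qquad T_2=\inf\{T:\text{the original model is massive}\}.$$

**Theorem.** *The following hold for both boundary conditions.*

*(a) $0<T_1\le T_2<\infty$, and $\lim_L M(L,T)>0$ for $T<T_1$.*

*(b) For every $\varepsilon>0$, $S(L,T)$ is bounded uniformly in $L$ and in $T\notin(T_1-\varepsilon,T_2+\varepsilon)$. For $T\notin[T_1,T_2]$ it converges as $L\to\infty$, and*
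$$\lim_{L\to\infty}(S_{\rm free}-S_{\rm fix})=\begin{cases}\ln6,&T<T_1,\\0,&T>T_2.\end{cases}$$

*(c) For every $T\in[T_1,T_2]$, $S(L,T)\to\infty$ as $L\to\infty$.*

*(d) Let $T\in[T_1,T_2]$. Suppose that the original model satisfies $M(L,T)\le L^{-\delta}$ and $\gamma(br)\le\gamma(r)/4$ for some $\delta>0$, some integer $b$, and all large $L$ and $r$. Then $S(L,T)\ge c\ln L$ for large $L$, with $c>0$.*

The hypotheses of (d) hold for any decaying power laws, with or without logarithmic corrections. Parts (a)–(c) are unconditional.

By (b) and (c), temperatures that maximize $S(L,\cdot)$ accumulate only in $[T_1,T_2]$. Moreover, for each $\varepsilon>0$ and each sufficiently large level $\bar S$,
$$[T_1,T_2]\subset\{T:S(L,T)>\bar S\}\subset(T_1-\varepsilon,T_2+\varepsilon)$$
for all large $L$. The two ends of this set are thus convergent estimators of $T_1$ and $T_2$, with $L\to\infty$ taken before $\bar S\to\infty$.

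### 2.1 Duality

The weight $p_t$ is the distribution at time $t$ of a walk with jumps $\pm\pi/3$, each of rate $1/2$. In particular $p_t*p_s=p_{t+s}$.

The free dual square consists of the $2N\times2N$ faces. The fixed dual square has an additional outer layer pinned to $0$. To define $C^*$, split every dual bond that crosses an axis into two $p_{\beta/2}$ bonds, and use the midpoint spins as indices.

In both models the diagonals pass through sites. Hence $C=DD^{\mathsf T}$, where $D$ is the partition function of an octant, indexed by a half-axis and a half-diagonal.

For $j\ge2$, $Z_j=\mathrm{Tr}\,C^j$ is the partition function of a cone made of $j$ quadrants. Expand every bond in a Fourier series and sum over the spins. Each unpinned site gives a factor $6$ and a conservation law, and the conserved flows are differences of face spins.

With a free boundary, the outer face is pinned. With a fixed boundary there is no outer face, and a global rotation of the face spins leaves the flow unchanged, which gives a factor $1/6$. Every site except the apex occurs in $j$ copies. Therefore
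$$Z_j^{\rm free}=6\,a_1^{\,j}Z_j^{*\rm fix},\qquad Z_j^{\rm fix}=a_2^{\,j}Z_j^{*\rm free},$$
with $a_1,a_2$ independent of $j$. These power sums determine the nonzero eigenvalues, so
$$S_{\rm free}=S^*_{\rm fix}+\ln6,\qquad S_{\rm fix}=S^*_{\rm free}.\tag{1}$$

### 2.2 Correlation inequalities

A cosine bond of strength $J$ has relative weights $1,e^{-J/2},e^{-3J/2},e^{-2J}$. Consequently, $n$ such bonds in series with $e^{-J/2}=t/2n$ converge to $p_t$ as $n\to\infty$. This is the discrete version of a known construction of the Villain model [11]. It shows that inequalities valid for cosine ferromagnets on all finite graphs also hold for the dual model.

Write $u_x=\cos\theta_x$ and $v_x=\sin\theta_x$. We allow fields $h_xu_x$ with $h_x\in[0,\infty]$, so that pinning a spin is a special case.

Ginibre's inequality [12] states that the observables $O=\cos\sum_xn_x\theta_x$, with integers $n_x$, have nonnegative means and covariances. Thus $\langle O\rangle$ increases when bonds are added, strengthened or contracted, when $t$ is decreased, and when fields are increased.

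Let $g(x,y)=\frac12\langle\cos(\theta_x-\theta_y)\rangle$, computed on the same graph with all fields and pins removed.

**Lemma 1.** *For any fields $h\ge0$:*

*(i) $\langle v_{x_1}\cdots v_{x_k}\rangle$ lies between $0$ and the corresponding moment of a centered Gaussian field with covariance $g$.*

*(ii) $\mathrm{Cov}(u_x,u_y)\le\langle v_xv_y\rangle\le g(x,y)$.*

*(iii) At $h=0$, $\mathrm{Cov}(\cos(\theta_x-\theta_y),\cos(\theta_z-\theta_w))\le2g(x,z)g(y,w)+2g(x,w)g(y,z)$.*

For plane rotators, inequalities of this kind follow from the negative correlation of the two components [13] and continuous rotations [14]. Here a rotation by $\pi/3$ suffices.

*Proof.* Allow nonnegative fields along both $u$ and $v$. Expanding the Boltzmann weight shows that $\langle u_Av_B\rangle\ge0$ for all monomials $u_A,v_B$.

Take two independent replicas. Their total Boltzmann exponent, and the differences $u_A-u'_A$ and $v'_B-v_B$, are polynomials with nonnegative coefficients in $u\pm u'$ and $v'\pm v$. Consider the single-site average of
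$$(u+u')^a(u-u')^b(v'+v)^c(v'-v)^d .$$
The two reflections of the hexagon and the exchange of replicas show that it vanishes unless $a,b,c,d$ have equal parity. If they do, the integrand is nonnegative, because $(u^2-u'^2)(v'^2-v^2)=(u^2-u'^2)^2$. Hence
$$\mathrm{Cov}(u_A,v_B)\le0.\tag{2}$$
In particular, fields along $u$ decrease $\langle v_B\rangle$.

At zero field, put $F_u(f)=\langle e^{\sum f_xu_x}\rangle$ and $F_v(f)=\langle e^{\sum f_xv_x}\rangle$. Rotations by $\pm\pi/3$ turn $u$ into $(u+\sqrt3v)/2$ and $v$ into $(\sqrt3u+v)/2$. By (2), the inequalities
$$F_u(f)\le F_u(f/2)F_v(\sqrt3f/2),\qquad F_v(f)\le F_u(\sqrt3f/2)F_v(f/2)$$
hold coefficient by coefficient in the variables $f_x$.

Iteration gives a product of factors with arguments $c_if$, where $\sum c_i^2=1$ and $\max c_i\to0$. Each factor is $1+\frac12c_i^2\sum g(x,y)f_xf_y+O(c_i^4)$. The coefficients of both $F_u$ and $F_v$ are therefore bounded by those of $\exp(\frac12\sum g(x,y)f_xf_y)$. This proves (i) and the second inequality in (ii). Combined with (2), it also proves (iii).

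Finally, rotate the field $h$ by $\pi/3$, so that both components are nonnegative. The covariance of $u_x$ and $v_y$ in the rotated state equals $\frac{\sqrt3}4[\mathrm{Cov}(u_x,u_y)-\langle v_xv_y\rangle]$, evaluated in the original state. It is nonpositive by (2). ∎

The same duplication applies to the two halves of a free box symmetric under a lattice reflection $y\mapsto\bar y$. Spins on the mirror are shared. A bond crossing the mirror contributes $uu'+vv'=\frac12(u+u')^2+\frac12(v+v')^2-1$, which has the required form up to a constant.

We obtain $g(x,y)\ge g(x,\bar y)$ for $x,y$ on the same side. Axial and diagonal reflections then give the Messager-Miracle-Solé bounds [15]: $\gamma$ is nonincreasing, and
$$\gamma(|x|_1)\le G(x)\le\gamma(|x|_\infty).\tag{3}$$

We also need to compare different weights on a single bond. Write the weight as $W=1+\sum_{k=1}^5w_k\cos k\theta$, where $\theta$ is the angle difference. For our bonds $0<w\le w_k\le1$, with $w$ continuous in $T$. Contraction corresponds to $w_k=1$.

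Adding this bond increases $\langle O\rangle$ by
$$\Delta_W=\frac{\sum_kw_kc_k}{1+\sum_kw_k\langle\cos k\theta\rangle},\qquad c_k=\mathrm{Cov}(O,\cos k\theta)\ge0 .$$
Thus $\Delta_W\le\sum_kc_k\le(6/w)\Delta_W$. It follows that
$$\Delta_W\le K_0\,\Delta_{J=1},\qquad\langle O\rangle_{\rm contracted}\le\frac6w\langle O\rangle_W.\tag{4}$$
Here $\Delta_{J=1}$ refers to a cosine bond of unit strength, and $K_0$ is an absolute constant. The first inequality includes contraction.

A field is a bond to a pinned spin. Pin the sites of a set $\mathcal P$ one at a time, and use (4) and Lemma 1(ii). This shows that
$$\text{pinning }\mathcal P\text{ raises }\langle u_x\rangle\text{ by at most }K_0\sum_{z\in\mathcal P}g(x,z).\tag{5}$$

Ginibre's inequality gives a complementary bound. If the radius-$\ell$ neighborhood of $x$ is part of the square lattice and $z$ is not in its interior, then
$$2g(x,z)\le m(\ell).\tag{6}$$
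By (5) and (6), a model is massive if and only if $m(\ell)$ decays exponentially.

### 2.3 The two temperatures

We derive an inequality of Simon's type from Lemma 1(iii), following the usual route [16]. In a large free box, delete the $4(2r+1)$ bonds leaving the box of radius $r$. The correlation between $0$ and an outside site $x$ then vanishes.

Restore these bonds one at a time. By the first inequality in (4), the increase at each step is bounded by $K_0$ times the increase produced by a cosine bond of unit strength. Integrate Lemma 1(iii) over the strength of that bond. By the second inequality in (4), each intermediate two-point function is at most $6/w$ times the infinite-volume one. Using (3), we find
$$\gamma(s)\le Kr\,\gamma(r)\,\gamma(s-r-1)\qquad(s>r\ge1),$$
with $K$ finite and continuous in $T$.

If $Kr\gamma(r)<1$ for some $r$, iteration gives exponential decay. A model that is not massive therefore satisfies
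$$\gamma(r)\ge\frac1{Kr}\qquad(r\ge1).\tag{7}$$

Since $\gamma(r)\le m(r)$, a model is massive exactly when $Krm(r)<1$ for some $r$. This condition is open in $T$. It holds when the bond weight is nearly constant, by Dobrushin's criterion [17]. By monotonicity, the original model is massive exactly on $(T_2,\infty)$ and the dual exactly on $(0,T_1)$, with $T_2<\infty$ and $T_1>0$.

*Proof of (a).* Let $T<T_1$. Keep only the quadrant $\{0,\dots,N\}^2$, pin its outer boundary, and contract $\{0,\dots,r\}^2$ to one spin. Let $P_k$ be the probability that this spin equals $\pi k/3$.

The dual graph has two special spins $\phi_1,\phi_2$, lying outside the two free sides. Duality gives
$$P_k/P_0=f_k:=\langle\cos k(\phi_1-\phi_2)\rangle .$$
Set $\phi_1=0$, regarding it as the pinned sites $(i+\frac12,-\frac12)$ with $r\le i<N$. Equations (5) and (6) give $f_1\le K_0\sum_{i\ge r}m^*(i)$.

Lemma 1(ii), with both points at $\phi_2$, gives $f_2\le f_1^2$. Also $f_1-f_3=4\langle uv^2\rangle\ge0$. For a sufficiently large fixed $r$, we conclude that $P_0\ge3/4$ for all $N>r$. The contracted spin then has magnetization at least $1/2$.

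Restoring the other quadrants only increases this value. By (4), undoing the finitely many contractions costs a factor independent of $N$. Thus $\lim_LM>0$, and the original model is not massive. This proves $T_1\le T_2$. ∎

### 2.4 Entropy outside the interval

*Proof of (b).* Consider a massive model, original or dual. Add a uniform field $h$ at the lattice sites of the $j$-quadrant cone, and integrate from $h=\infty$:
$$\ln Z_j=j\,{\rm const}+\int_0^\infty\sum_x\big(1-\langle u_x\rangle^{(j)}_h\big)\,dh .$$
The first term is the logarithm of the weight of the aligned configuration. Hence
$$\ln\mathrm{Tr}\,\rho^{j/4}=\int_0^\infty\Big[j\sum_x\big(\langle u_x\rangle_h^{(4)}-\langle u_x\rangle_h^{(j)}\big)+R_j(h)\Big]dh.\tag{8}$$
The sum in (8) contains one site from each orbit of the rotation by a quadrant, apex excluded. The apex term is $R_j=(1-\langle u_0\rangle_h^{(j)})-\frac j4(1-\langle u_0\rangle_h^{(4)})$, and it is absent in the dual model.

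Comparison with an isolated spin gives $0\le1-\langle u_x\rangle_h\le10e^{-h/2}$.

For $|x|\ge4$, put $\ell=\lfloor|x|/2\rfloor$. The radius-$\ell$ box around $x$, truncated at the outer boundary, is the same in all cones. Pinning its boundary makes $\langle u_x\rangle$ independent of $j$. By (5) and (6), the change is at most $4K_0\ell m(\ell)$. Taking the geometric mean of the two bounds gives
$$\big|\langle u_x\rangle_h^{(4)}-\langle u_x\rangle_h^{(j)}\big|\le{\rm const}\cdot\sqrt{\ell m(\ell)}\;e^{-h/4}.$$

This is summable in $x$ and integrable in $h$. By monotonicity of $m$, the bound is uniform for $T\ge T_2+\varepsilon$ in the original model and for $T\le T_1-\varepsilon$ in the dual. Since $S\le2\ln\mathrm{Tr}\,\rho^{1/2}$, uniform boundedness follows from (8) and (1).

For fixed $x$ and $h$, each magnetization in (8) converges monotonically as $N\to\infty$. The free and fixed limits agree, because (5) and (6) bound the effect of pinning the outer boundary by $O(Nm(\lfloor N/3\rfloor))$. By dominated convergence, $\mathrm{Tr}\,\rho^{j/4}$ has a boundary-independent limit for every $j\ge2$.

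Let $\lambda_i$ be the eigenvalues of $\rho^{1/4}$. The measures $\sum_i\lambda_i^2\delta_{\lambda_i}$ on $[0,1]$ have convergent moments, and $S$ is the integral of the continuous function $-4\lambda^2\ln\lambda$ against them. So $S$ also has a boundary-independent limit. For $T>T_2$ this is the assertion. For $T<T_1$, apply it to the dual model and use (1). ∎

### 2.5 A lower bound on the entropy

Number the octants counterclockwise from the positive horizontal axis. Let $A_1,\dots,A_n$ be real functions of the spins inside the first octant. Let $A_k^{(i)}$ be their reflected copies in octant $i$, and collect all $8n$ variables in a vector $\mathbf A$.

**Lemma 2.** *Suppose every moment of $\mathbf A$ lies between $0$ and the corresponding moment of a centered Gaussian vector $X$, whose covariance $\Sigma$ has norm at most $\kappa$. Suppose also that $\langle A_k^{(1)}A_k^{(4)}\rangle\ge a>0$ for every $k$. Then*
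$$S\ge n\Big(\frac a{4\kappa}\Big)^4-\ln16 .$$

*Proof.* Normalize $D$ so that $\mathrm{Tr}\,C^4=1$. Put $Q=D^{\mathsf T}D$, so that $\mathrm{Tr}\,Q^4=1$. The upper half of the square is $U=C^2=DQD^{\mathsf T}$. The spins $\sigma,\sigma'$ on the right and left half-axes have joint law $p(\sigma,\sigma')=U(\sigma,\sigma')^2$.

Let $U_t$ be the same half-square with $e^{tF}$ inserted, where $F=\sum_kA_k^{(1)}A_k^{(4)}$. We bound its operator norm from both sides.

*Lower bound.* Use the unit vector $f(\sigma)=\sqrt{p(\sigma)}$. Jensen's inequality gives
$$\|U_t\|\ge f^{\mathsf T}U_tf=\Big\langle e^{tF}\sqrt{\frac{p(\sigma)p(\sigma')}{p(\sigma,\sigma')}}\Big\rangle\ge e^{tan-I/2},$$
where $I$ is the mutual information of $\sigma$ and $\sigma'$. These are outcomes of measurements on the two halves of the pure state $U$, whose reduced density matrix is $\rho$. Holevo's bound [18] gives $I\le S$. Hence
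$$\ln\|U_t\|\ge tan-S/2.\tag{9}$$

*Upper bound.* For a multi-index $\alpha$, let $D_\alpha$ be the octant matrix with $A^\alpha/\sqrt{\alpha!}$ inserted. Then
$$U_t=\sum_{j\ge0}t^j\Phi_j(Q),\qquad\Phi_j(Y)=\sum_{|\alpha|=j}D_\alpha YD_\alpha^{\mathsf T}.$$
We need two estimates on $\Phi_j$.

First, $C_z=\sum_jz^j\Phi_j(1)$ is a quadrant with $\exp(z\sum_kA_k^{(1)}A_k^{(2)})$ inserted. For $0<\kappa z\le1/2$, the moment hypothesis gives
$$\mathrm{Tr}\,C_z^4=\Big\langle\exp\Big(z\sum_{k=1}^n\sum_{i=1}^4A_k^{(2i-1)}A_k^{(2i)}\Big)\Big\rangle\le\mathbb E\,e^{z|X|^2/2}\le(1-\kappa z)^{-4n}\le e^{8\kappa zn}.$$
Every $\Phi_j(1)$ is positive semidefinite. Taking $z=s^2/\kappa$ with $0<s\le1/2$, we get
$$\|\Phi_j(1)\|\le a_j:=(\kappa/s^2)^je^{2s^2n}.$$

Second, put $V(\zeta)=\sum_\alpha\zeta^{|\alpha|}D_\alpha\otimes D_\alpha$ for complex $\zeta$. The trace of $(VV^\dagger)^4$ describes two independent copies of the square. Let $X'$ be an independent copy of $X$, and let $\nu$ run over multi-indices with $8n$ entries. For $\kappa|\zeta|\le1/2$,
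$$\|V(\zeta)\|^8\le\sum_\nu\frac{|\zeta|^{|\nu|}}{\nu!}\langle\mathbf A^\nu\rangle^2\le\mathbb E\,e^{|\zeta|X\cdot X'}=\det(1-|\zeta|^2\Sigma^2)^{-1/2}\le e^{8\kappa^2|\zeta|^2n}.$$
The coefficient of $\zeta^j$ in $V$ is the map $\Phi_j$, acting on matrices with the Hilbert-Schmidt norm $\|\cdot\|_2$. Cauchy's formula on $|\zeta|=s/\kappa$ yields
$$\|\Phi_j(Y)\|\le b_j\|Y\|_2,\qquad b_j:=(\kappa/s)^je^{s^2n}.$$

Now interpolate between the two estimates by splitting the spectrum of $Q$ at a level $\lambda$. The lower part lies between $0$ and $\lambda$. The upper part has Hilbert-Schmidt norm at most $1/\lambda$, since $\mathrm{Tr}\,Q^4=1$. Thus $\|\Phi_j(Q)\|\le a_j\lambda+b_j/\lambda$. Optimizing $\lambda$ for each $j$ gives
$$\|\Phi_j(Q)\|\le2\sqrt{a_jb_j}=2(\kappa/s^{3/2})^je^{3s^2n/2}.$$

For $t=s^{3/2}/2\kappa$, summation gives $\|U_t\|\le4e^{3s^2n/2}$. Comparing with (9),
$$S\ge ns^{3/2}\big(a/\kappa-3\sqrt s\big)-\ln16 .$$
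Choose $\sqrt s=a/4\kappa$, which is allowed because $a\le\kappa$. ∎

### 2.6 Entropy inside the interval

To apply Lemma 2 we need a correlation function that tends to zero. The next lemma supplies one. It uses the commutation relation of order and disorder operators, an idea found in [19].

**Lemma 3.** *At every temperature, $\gamma(\infty)\,m^*(\infty)=0$ and $\gamma^*(\infty)\,m(\infty)=0$.*

*Proof.* In the original model, let $\psi$ be the square root of the probability distribution of the middle row. Let $s_x$ multiply by $e^{i\theta_x}$, and let $R_x$ rotate $\theta_x$ by $\pi/3$.

The Fourier expansion of Section 2.1, applied to a half-square, turns $\psi$ into the corresponding state of the dual midpoint spins $\phi_y$, with $y$ half-integer. With a suitable orientation, $R_x$ becomes $e^{i(\phi_{x+1/2}-\phi_{x-1/2})}$.

Choose $n$ consecutive positions near the center, and define two operators.

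- For a free boundary, let $B$ be the average of $e^{i\phi_y}=\prod_{x<y}R_x$ over these positions, and let $P=s_xs_{x'}^\dagger$.
- For a fixed boundary, let $B$ be the average of $s_x$ over these positions, and let $P=\prod_{y<x<y'}R_x=e^{i(\phi_{y'}-\phi_y)}$.

In each case, place the two ends of $P$ on opposite sides of the $n$ positions. Then $P$ is unitary, $B$ is normal, and $BP=e^{\pm i\pi/3}PB$.

The mean $\mu=\langle B\rangle$ in the state $\psi$ is real. Put $\delta^2=\langle B^\dagger B\rangle-\mu^2$. By the Cauchy-Schwarz inequality, both $\langle BP\rangle$ and $\langle PB\rangle$ are within $\delta$ of $\mu\langle P\rangle$. Since $|1-e^{i\pi/3}|=1$,
$$\mu\,|\langle P\rangle|\le2\delta.\tag{10}$$

The operator $B$ averages spins of whichever model has the pinned boundary. As $N\to\infty$, their magnetizations converge by monotonicity to a position-independent value $\mu_\infty$. The correlation of two distant spins is at most the product of their magnetizations in disjoint pinned boxes, and these tend to $\mu_\infty$ as the boxes grow. Therefore $\delta\to0$ when $N\to\infty$ and then $n\to\infty$.

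The expectation $\langle P\rangle$ is a two-point function of the model with the free boundary. By (4), replacing a midpoint by an adjacent lattice site raises a one- or two-point function by at most a constant factor. Equation (10) gives both assertions. ∎

*Proof of (c).* Let $T\in[T_1,T_2]$. Neither model is massive, so both satisfy (7).

Each identity in (1) pairs a free model with a fixed one. By Lemma 3, either the free member has $\gamma(\infty)=0$, or the fixed member has $m(\infty)=0$ and hence also $\gamma(\infty)=0$. It suffices to prove divergence for that member.

We select scales in the spirit of [20]. Put
$$\chi(R)=\sum_{r=0}^R(r+1)\gamma(r).$$
Monotonicity of $\gamma$ and (7) give
$$\chi(R)\ge\tfrac12R^2\gamma(R),\qquad\chi(R)\ge R/K,\qquad\chi(2R)\le\chi(R)+3R^2\gamma(R).$$

Call $R=2^i$ *regular* if $12R^2\gamma(R)\ge\chi(R)$. The ratio $\chi(2R)/\chi(R)$ is always at most $7$, and it is at most $5/4$ when $R$ is not regular. Since $\chi(2^i)\ge2^i/K$, at least a quarter of the first $i$ dyadic scales are regular when $i$ is large.

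Because $\gamma\to0$, we can choose any number $n$ of regular scales $R_k=8\ell_k\ge8$ such that
$$\gamma(\ell_{k+1})\le\gamma(R_k)/4.\tag{11}$$
In particular $\ell_{k+1}>R_k$. Let $\mathcal B_k$ consist of the $\ell_k^2$ sites with $2\ell_k<x_1\le3\ell_k$ and $0<x_2\le\ell_k$. Define
$$A_k=\frac1{\ell_k\sqrt{\chi(R_k)}}\sum_{x\in\mathcal B_k}v_x .$$

Let $X$ be the corresponding $8n$ block sums of a Gaussian field with covariance $G/2$. Lemma 1(i) and $g\le G/2$ give the moment hypothesis of Lemma 2, for either boundary condition.

We estimate $\Sigma$ using (3). Two blocks of the same scale are within distance $R_k$ of each other, and $\sum_{|x|\le R}G(x)\le8\chi(R)$. Their covariance is therefore at most $4$.

Blocks of scales $k<l$ are separated by at least $\ell_l$. Their covariance is at most
$$\frac{\ell_k\ell_l\,\gamma(\ell_l)}{2\sqrt{\chi(R_k)\chi(R_l)}}\le\frac18\sqrt{\frac{\gamma(\ell_l)}{\gamma(R_k)}}\le\frac{2^{-(l-k)}}8 .$$
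Here we used $\chi(R_k)\ge R_k^2\gamma(R_k)/2$, $\chi(R_l)\ge\ell_l^2\gamma(\ell_l)/2$, and (11). Each row of $\Sigma$ sums to at most $34$, so we can take $\kappa=34$.

Sites in the copies of $\mathcal B_k$ in octants 1 and 4 satisfy $|x-y|_1\le R_k$. Regularity gives
$$\mathbb E\,X_k^{(1)}X_k^{(4)}\ge\frac{R_k^2\gamma(R_k)}{128\,\chi(R_k)}\ge\frac1{1536}.\tag{12}$$

It remains to transfer (12) to the finite square. With a free boundary, $\langle v_xv_y\rangle\to G(x-y)/2$. With a fixed boundary, Ginibre's inequality and Lemma 1(ii) give
$$G(x-y)\le\langle u_xu_y\rangle+\langle v_xv_y\rangle\le2\langle v_xv_y\rangle+\langle u_x\rangle\langle u_y\rangle .$$
Releasing the boundary only increases $\langle v_xv_y\rangle$. So, for either boundary condition, large $N$ and $R_k\le N$,
$$\langle A_k^{(1)}A_k^{(4)}\rangle\ge\frac1{1536}-KR_k\,m(\lfloor N/3\rfloor)^2.\tag{13}$$

In the free case we use the convergence of the two-point function. In the fixed case we use (13) and $m(\infty)=0$. Either way, Lemma 2 applies with $a=1/2000$ for all large $N$. Thus $\liminf_LS\ge c_0n-\ln16$, with an absolute constant $c_0>0$. Since $n$ is arbitrary, $S\to\infty$. ∎

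*Proof of (d).* Work in the original model and assume, without loss, that $\delta<1$. The error term in (13) tends to zero uniformly for $R_k\le N^\delta$.

There are at least a constant times $\ln N$ regular scales in this range. By hypothesis, (11) holds whenever $R_k$ is large and $R_{k+1}\ge8bR_k$. We can therefore retain a fixed fraction of these scales, and Lemma 2 gives $S\ge c\ln L$. ∎

## 3. Conclusions

We have shown that the entanglement entropy of the six-state clock model diverges on a nonempty closed temperature interval and converges everywhere else. This interval is exactly the set on which neither spin nor disorder correlations decay exponentially. Its ends are determined by the level sets of $S(L,T)$, with either boundary condition. The difference $S_{\rm free}-S_{\rm fix}$, equal to $\ln6$ at zero temperature [6], tends to that value throughout $T<T_1$.

The earlier entropy studies obtained $(T_1,T_2)=(0.70,\,0.88)$ [6], $(0.6901(4),\,0.9127(5))$ [7] and $(0.694(3),\,0.908(3))$ [8]. For comparison, a Monte Carlo study gave $(0.700(4),\,0.904(5))$ [21]. The theorem proves that the entropy determines these temperatures, which the entropy-based extrapolations had assumed.

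The theorem adds no digits to these estimates. We have also not proved the strict inequality $T_1<T_2$, the hypotheses of (d), or the conformal coefficient $1/6$ of $\ln L$. The entropy maxima are shown to accumulate in $[T_1,T_2]$, but it remains open whether the free-boundary peak selects $T_1$ and the fixed-boundary peak selects $T_2$, as the data of [6] indicate.
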